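\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\newcommand\UU{\mathcal{U}}
\newcommand\CC{\mathcal{C}}
\newcommand\Mat{\mathcal{A}}
\newcommand\one{\mathbf{1}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\vol{\mathrm{vol}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The number of critical points of a Gaussian field:\\ a short proof of the finiteness of moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ count the critical points, in a compact set, of a Gaussian field $f$ on $\R^d$. Gass and Stecconi proved that $\E[N^p]$ is finite when $f$ is of class $\CC^{p+1}$ and its jet of order $p$ is nowhere degenerate, with analogous results for zeros of vector fields and for holomorphic fields. We give a short proof that uses neither the $p$-point Kac--Rice formula nor interpolation. The zeros with a large Jacobian are counted deterministically by subdividing cubes, and the others by a first moment estimate. The argument gives more. For $p\geq 2$, only the jet of order two has to be non-degenerate, and all moments of order less than $p+1$ are finite. For a smooth field, such as Berry's random wave, a non-degenerate gradient is enough for all moments.
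\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The zeros of a random field are usually studied through the Kac--Rice formula, see \cite{AW09}. It writes the $p$-th factorial moment of their number as an integral over configurations of $p$ points. The integrand degenerates when points collide, and it is not clear from the formula that the integral converges.

In dimension one, this is settled by divided differences \cite{Cuz75}. It can also be avoided, by observing that a smooth function with many zeros must be very small somewhere \cite{NW91,AADLM23}. In higher dimension, pairs of independent fields in the plane were treated in \cite{MV94}, and the third moment of the number of critical points in \cite{BMM24}.

The general result is due to Gass and Stecconi \cite{GS24}. They use Kergin interpolation, a renormalization near the diagonal and a compactness argument to compare the $p$-point density with that of a random polynomial, whose zeros are counted by B\'ezout's theorem. Gradient fields and holomorphic fields each have their own interpolation space. Independently, Ancona and Letendre \cite{AL25} obtained similar theorems, under stronger hypotheses for critical points, by combining Kergin interpolation with Hironaka's resolution of singularities. Both proofs are presented in \cite{Nic}, and the analysis is extended to cumulants in \cite{AGLS25}.

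In this paper we prove the theorems of Gass and Stecconi without considering configurations of points at all. The proof is a deterministic count of cubes followed by one first moment estimate, and it is the same for vector fields, gradients and holomorphic maps. Beyond calculus and linear algebra, it uses three classical facts: Brouwer's fixed point theorem, the Milnor--Thom bound on the number of components of an algebraic set, and Fernique's theorem.

\subsubsection*{Organization of the paper}
The rest of the introduction contains the statements, the idea of the proof and its sources. Section~\ref{sec:det} proves the deterministic estimate. Section~\ref{sec:proof} deduces the theorems from it.

\subsection{Statement of the main results}
Throughout, $p$ and $d$ are positive integers. For a map $F$ and a set $K$ we write
\[Z(F,K)=\{x\in K \mid F(x)=0\}.\]
If $F$ goes from an open subset of $\R^d$ to $\R^d$, we set $J_xF=\det DF(x)$. We identify $\C$ with $\R^2$. A Gaussian vector in a real vector space is \emph{non-degenerate} if it has a density there. Gaussian fields need not be centered.

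\subsubsection{The two main theorems}
The following are Theorems 1.1 and 1.2 of \cite{GS24}. In both, $\UU$ is open in $\R^d$ (resp.\ $\C^d$) and $K\subset\UU$ is compact.

\begin{theorem}\label{thm1}
Consider a Gaussian field $F\colon\UU\to\R^d$ (resp.\ $\C^d$) that is almost surely $\CC^p$ (resp.\ holomorphic). If $(\partial^\alpha F(x))_{|\alpha|\leq p-1}$ is non-degenerate at each $x\in\UU$, then
\[\E\left[\#Z(F,K)^p\right]<\infty.\]
\end{theorem}

\begin{theorem}\label{thm2}
Consider a Gaussian field $f\colon\UU\to\R$ (resp.\ $\C$) that is almost surely $\CC^{p+1}$ (resp.\ holomorphic). If $(\partial^\alpha f(x))_{|\alpha|\leq p}$ is non-degenerate at each $x\in\UU$, then
\[\E\left[\#Z(\nabla f,K)^p\right]<\infty.\]
\end{theorem}

\subsubsection{Improvement of the non-degeneracy hypothesis}
Both theorems are special cases of the next one. Here $\Mat$ is either the space of all real $d\times d$ matrices or the space of symmetric ones.

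\begin{theorem}\label{thm:gauss}
Let $\UU\subset\R^d$ be open and $K\subset\UU$ be compact. Let $F\colon\UU\to\R^d$ be an almost surely $\CC^p$ Gaussian field such that $F(x)$ is non-degenerate at each $x\in\UU$. Then $\E[\#Z(F,K)^q]<\infty$ in each of the following cases.
\begin{enumerate}[(i)]
\item $q=1$.
\item $p\geq2$ and $0<q<1+p/2$.
\item $p\geq 2$, $0<q<p+1$, and at each $x\in\UU$ the pair $(F(x),DF(x))$ is a non-degenerate Gaussian vector of $\R^d\times\Mat$.
\end{enumerate}
\end{theorem}

\subsubsection{Application to Berry's random wave}
Berry's random wave is the stationary Gaussian field $f$ on $\R^d$ whose spectral measure is the uniform probability on the unit sphere. It solves $\Delta f=-f$, so its jet of order two is degenerate, and it is not covered by \cite{GS24}. But $f$ is smooth and $\nabla f(x)$ has covariance $\frac1d\mathrm{Id}$. By case (ii) of Theorem~\ref{thm:gauss} with $p$ arbitrarily large, the number of its critical points in a compact set has finite moments of all orders.

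\subsubsection{Extension to manifolds and higher dimensions}
Let $M$ be a smooth (resp.\ complex) manifold of dimension $d$ with a Riemannian metric, let $K\subset M$ be compact, and let $0\leq n<d$. For a $\CC^1$ map $F\colon M\to\R^{d-n}$ (resp.\ $\C^{d-n}$), the zeros at which $DF$ is onto form a submanifold of real dimension $n$ (resp.\ $2n$). It is the whole zero set when $0$ is a regular value. We denote by $\vol(Z(F,K))$ the volume of its intersection with $K$. The next statement gathers Theorems 1.5 and 1.6 of \cite{GS24}.

\begin{theorem}\label{thm3}
\leavevmode
\begin{enumerate}[(a)]
\item If a Gaussian field $F\colon M\to\R^{d-n}$ (resp.\ $\C^{d-n}$) has the regularity and non-degeneracy required in Theorem~\ref{thm1}, in some chart around each point, then $\E[\vol(Z(F,K))^p]<\infty$.
\item If a Gaussian field $f\colon M\to\R$ (resp.\ $\C$) has the regularity and non-degeneracy required in Theorem~\ref{thm2}, in some chart around each point, then $\E[\#Z(\nabla f,K)^p]<\infty$.
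\end{enumerate}
\end{theorem}

\subsection{Heuristic of proof}
This subsection is informal and is not used later. Take $p\geq2$, and sort the zeros of $F$ according to whether $|J_xF|$ is below or above a threshold $\delta$.

Zeros of the first kind are rare. The Jacobian is less than $\delta$ with probability about $\delta$, and the one-point Kac--Rice formula carries another factor $|J_xF|$. Their expected number is therefore about $\delta^2$. For the second kind, we show that a map with bounded $\CC^p$ norm never has many more than $t=\delta^{-2/p}$ of them. Having many more than $t$ zeros thus requires $t$ zeros of the first kind. By Markov's inequality, this has probability at most about $\delta^2/t=t^{-p-1}$.

The exponent $2/p$ arises as follows. On a cube of side $r$, the map $F$ is within $r^p$ of a polynomial. Suppose that, at some zero, $k$ singular values of $DF$ are much larger than $r^{p/2}$. Then $k$ of the equations survive an error of size $r^p$, and the zero lies close to an algebraic set of codimension $k$. So when the cube is cut into $L^d$ pieces, such zeros occupy about $L^{d-k}$ of them. In other words, each subdivision costs a factor $L$ for every singular value below $r^{p/2}$. A singular value $\sigma$ is charged from scale $1$ down to scale $\sigma^{2/p}$, for a total of $\sigma^{-2/p}$. The product over all singular values is $|J_xF|^{-2/p}$.

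Several ingredients are borrowed. Applying real algebraic bounds to Taylor polynomials on small cubes is Yomdin's method \cite{Yom83}, and so is the device of iterating with a large step to absorb constants \cite{Yom87}. Lemma~\ref{lem:grid} and its proof are a form of Vitushkin's covering estimate, see \cite{FY13} and also \cite{Won93}. The closest statement to Proposition~\ref{prop:count} that we know is due to Luo, Ma and Yang \cite[Thm.~3.1]{LMY26}. Working at the single scale $\delta^{2/p}$, they bound the same quantity by $C\delta^{-2d/p}$. That bound would suffice below for smooth fields, but for $\CC^p$ fields it would only reach the moments of order less than $1+p/d$. Following each singular value through the scales removes the factor $d$.

A closely related deterministic problem is the integrability in $v$ of powers of $\#F^{-1}(v)$, studied by Gulevich \cite{Gul84} and Yomdin \cite{Yom85}. We do not use their results, and we make no claim to improve on them.

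\subsection{A general statement}
The Gaussian hypothesis plays a small role. Set $Q_0=[0,1]^d$ and $\Omega=[-1,2]^d$. For a map $F$ of class $\CC^p$ near $\Omega$, with values in $\R^d$, put
\[\|F\|_{(p)}=\max_{1\leq k\leq p}\ \max_{x\in\Omega}\|D^kF(x)\|.\]
Vectors carry the Euclidean norm and multilinear maps the operator norm. For $s\geq0$ we define a continuous function $w_s\colon[0,\infty)\to(0,\infty]$ by
\[w_s(t)=t+t^{-s},\]
with $w_0(0)=1$, and $w_s(0)=\infty$ if $s>0$.

\begin{theorem}\label{thm:general}
Let $F$ be a random field with values in $\R^d$, of class $\CC^p$ near $\Omega$, such that $\|F\|_{(p)}$ has finite moments of all orders. Suppose that there are $s\geq0$ and $C_F<\infty$ such that
\begin{equation}\label{eq:hyp}
\E\left[w_s(|J_yF|)\,\one_{\{|F(y)|<\varepsilon\}}\right]\leq C_F\,\varepsilon^d
\qquad\text{for all } y\in\Omega \text{ and } 0<\varepsilon\leq1.
\end{equation}
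Then $\E[\#Z(F,Q_0)]<\infty$. If $p\geq2$, then $\E[\#Z(F,Q_0)^q]<\infty$ for $0<q<1+(1+s)p/2$.
\end{theorem}

Since our method never looks at the $p$-point density, it does not give the pointwise estimates of that density found in \cite[Thm.~1.13]{GS24}.

\section{Multiscale polynomial approximation}\label{sec:det}
Nothing in this section is random. Cubes are closed and have sides parallel to the axes. For an integer $L\geq2$, the \emph{$L$-cells} of a cube are the $L^d$ congruent cubes into which it divides. The goal is the following estimate.

\begin{proposition}\label{prop:count}
Let $p\geq2$ and $a>2/p$. There is a constant $C=C(d,p,a)$ such that, whenever $\|F\|_{(p)}\leq1$ and $\delta>0$,
\[\#\{x\in Z(F,Q_0) \mid |J_xF|\geq\delta\}\leq C\delta^{-a}.\]
\end{proposition}

\subsection{The Milnor--Thom bound}

\begin{theorem}[{\cite[Thm.~2]{Mil64}}]\label{thm:milnor}
A subset of $\R^j$ defined by polynomial equations of degree at most $p$ has at most $p(2p-1)^{j-1}$ connected components.
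\end{theorem}

\begin{lemma}\label{lem:grid}
Let $1\leq k\leq d$, let $P\colon\R^d\to\R^k$ be a polynomial map of degree at most $p$, and let $Q$ be a cube. For almost every $v\in\R^k$, the set $X=P^{-1}(v)$ meets at most $(16p)^dL^{d-k}$ of the $L$-cells of $Q$.
\end{lemma}

\begin{proof}
The faces of dimension less than $k$ of the cells have negligible images under $P$. So for almost every $v$, the set $X$ avoids all of them.

Given a cell that meets $X$, choose among its faces, the cell itself included, a face $\phi$ of least dimension that meets $X$. Its affine span $H$ has dimension at least $k$. By minimality, $X$ avoids the boundary of $\phi$ in $H$. Thus $X\cap\phi$ is open and closed in $X\cap H$, and the cell contains a whole connected component of $X\cap H$.

There are at most $\sum_{j\geq k}\binom dj(L+1)^{d-j}\leq4^dL^{d-k}$ possible planes $H$. For each of them, $X\cap H$ has at most $(2p)^d$ components by Theorem~\ref{thm:milnor}. Each component is contained in at most $2^d$ cells.
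\end{proof}

\subsection{Counting the zeros with a large Jacobian}
In this subsection $p\geq2$ and $\|F\|_{(p)}\leq1$. By Taylor's formula, if $x\in Z(F,Q_0)$ and $x+h\in\Omega$, then
\begin{equation}\label{eq:taylor}
|F(x+h)-DF(x)h|\leq\tfrac12|h|^2.
\end{equation}
We set $C_1=(288p)^d$ and $\Lambda=3\cdot2^d(2d)^pL$. What matters is that $C_1$ does not depend on $L$.

\begin{lemma}\label{lem:step}
Let $Q\subset Q_0$ be a cube of side $r$, and let $0\leq m\leq d$. The zeros $x\in Z(F,Q)$ at which exactly $m$ singular values of $DF(x)$ are less than $\Lambda r^{p/2}$ are covered by at most $C_1L^m$ of the $L$-cells of $Q$.
\end{lemma}

\begin{proof}
We may assume that $k=d-m\geq1$. Let $3Q\subset\Omega$ be the cube of side $3r$ concentric with $Q$. Let $P$ be the Taylor polynomial of $F$ of degree $p-1$ at the center, so that
\[|F-P|\leq\eta:=(2dr)^p\quad\text{on }3Q.\]
For each set $I\subset\{1,\dots,d\}$ of size $k$, let $\pi_I\colon\R^d\to\R^k$ be the corresponding coordinate projection. By Lemma~\ref{lem:grid}, there is $v_I\in\R^k$ with $|v_I|\leq\eta$ such that $X_I=\{\pi_IP=v_I\}$ meets at most $(16p)^d(3L)^m$ of the $3L$-cells of $3Q$. These cells have side $r/L$, and they include the $L$-cells of $Q$.

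We claim that every zero $x$ as in the statement is within distance $r/L$ of some $X_I$. A cell containing $x$ then touches a cell that meets some $X_I$. There are at most $2^d$ sets $I$, and a cell touches at most $3^d$ cells, itself included. So the claim gives the bound $2^d\,3^d(16p)^d(3L)^m\leq C_1L^m$.

To prove the claim, we first choose $I$. By the singular value decomposition, $DF(x)$ has a right inverse of norm at most $(\Lambda r^{p/2})^{-1}$ on some $k$-dimensional subspace $E$ of the target. By the Cauchy--Binet formula, $\sum_I\det(\pi_I|_E)^2=1$, so $|\det(\pi_I|_E)|\geq2^{-d}$ for some $I$. Since $\pi_I|_E$ has norm at most $1$, its inverse has norm at most $2^d$. Composing the two inverses, we get a linear map $T\colon\R^k\to\R^d$ with
\[\pi_I\,DF(x)\,T=\mathrm{Id}\qquad\text{and}\qquad\|T\|\leq\frac{2^d}{\Lambda r^{p/2}}.\]

Let $u\in\R^k$ with $|u|\leq3\eta$. The choice of $\Lambda$ gives $|Tu|\leq r^{p/2}/L$. Hence $|Tu|^2\leq\eta$, and $|Tu|\leq r/L$ because $p\geq2$ and $r\leq1$. In particular $x+Tu\in3Q$. Now consider
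\[\Phi(u):=u-\pi_IP(x+Tu)+v_I=\big(u-\pi_IF(x+Tu)\big)+\pi_I(F-P)(x+Tu)+v_I.\]
Each of the three terms on the right has norm at most $\eta$, the first one by \eqref{eq:taylor}. So $\Phi$ maps the closed ball of radius $3\eta$ continuously into itself, and it has a fixed point $u$ by Brouwer's theorem. Then $x+Tu\in X_I$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Fix $L=L(d,p,a)$ so large that $(d+1)C_1\leq L^{a-2/p}$. Let $Z_\delta$ be the set to be counted. It is empty if $\delta>1$, so assume $\delta\leq1$. At a point $x\in Z_\delta$, the singular values $\sigma_1,\dots,\sigma_d$ of $DF(x)$ are at most $1$ and their product is at least $\delta$. So each is at least $\delta$, and by \eqref{eq:taylor} two distinct points of $Z_\delta$ are at distance at least $2\delta$.

Let $\ell\geq0$ be the least integer with $\sqrt d\,L^{-\ell}\leq\delta$. Then $L^\ell\leq L\sqrt d/\delta$, and a cube of side $L^{-\ell}$ contains at most one point of $Z_\delta$. Define the \emph{profile} of $x\in Z_\delta$ as the sequence $(m_0,\dots,m_{\ell-1})$, where
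\[m_j=\#\{i \mid \sigma_i<\Lambda L^{-jp/2}\}.\]
There are at most $(d+1)^\ell$ profiles. Applying Lemma~\ref{lem:step} at the scales $r=1,L^{-1},\dots,L^{-(\ell-1)}$ in turn, we cover the points with a given profile by at most $C_1^\ell L^{m_0+\dots+m_{\ell-1}}$ cubes of side $L^{-\ell}$.

The index $i$ is counted in $m_j$ only if $L^j<(\Lambda/\sigma_i)^{2/p}$. Since $\Lambda/\sigma_i\geq1$, the number $\ell_i$ of such $j$ satisfies $L^{\ell_i}\leq L(\Lambda/\sigma_i)^{2/p}$. Therefore every profile that occurs satisfies
\[L^{m_0+\dots+m_{\ell-1}}=\prod_{i=1}^dL^{\ell_i}\leq L^d\Lambda^{2d/p}\,\delta^{-2/p}.\]
Summing over the profiles,
\[\#Z_\delta\leq\big((d+1)C_1\big)^\ell L^d\Lambda^{2d/p}\delta^{-2/p}
\leq\Big(\frac{L\sqrt d}{\delta}\Big)^{a-2/p}L^d\Lambda^{2d/p}\delta^{-2/p}=C\delta^{-a}.\qedhere\]
\end{proof}

\section{Proof}\label{sec:proof}

\subsection{Kac--Rice at one point}
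We need only the easy half of Kac's counting formula. It holds for every $\CC^1$ map, so no transversality theorem is required. Let $\omega_d$ be the volume of the unit ball of $\R^d$.

\begin{lemma}\label{lem:kac}
Let $F$ be of class $\CC^1$ near $\Omega$ and let $s\geq0$. With the convention $1/0=\infty$,
\[\sum_{x\in Z(F,Q_0)}\Big(1+\frac1{|J_xF|^{1+s}}\Big)\leq S:=\liminf_{\nu\to\infty}\frac{\nu^d}{\omega_d}\int_\Omega w_s(|J_yF|)\,\one_{\{|F(y)|<1/\nu\}}\dd y,\]
where $\nu$ runs over the positive integers.
\end{lemma}

\begin{proof}
Take finitely many zeros in $Q_0$, and disjoint balls in $\Omega$ centered at them. In the ball around $x$, substitute $y=x+h/\nu$. We have $\nu F(x+h/\nu)\to DF(x)h$ for every $h$. By Fatou's lemma, the lower limit of the contribution of this ball is at least
\[\frac{w_s(|J_xF|)}{\omega_d}\,\mathrm{Leb}\{h\in\R^d \mid |DF(x)h|<1\}=1+\frac1{|J_xF|^{1+s}},\]
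both sides being infinite when $J_xF=0$. Add up these contributions, and take the supremum over finite sets of zeros.
\end{proof}

\subsection{Proof of the general theorem: Theorem \ref{thm:general}}
\begin{proof}
Let $N=\#Z(F,Q_0)$ and let $S$ be as in Lemma~\ref{lem:kac}. By Fatou's lemma and \eqref{eq:hyp}, we have $\E[S]\leq3^dC_F/\omega_d$. Since $N\leq S$, the first assertion follows.

Now let $p\geq2$. Put $b=1+s$ and $R=1+\|F\|_{(p)}$. Given $0<q<1+bp/2$, choose $a>2/p$ such that $q<1+b/a$. For any $\delta>0$, Proposition~\ref{prop:count} applied to $F/R$ counts the zeros with $|J_xF|\geq\delta$, and Lemma~\ref{lem:kac} counts the others:
\[N\leq CR^{da}\delta^{-a}+\delta^bS.\]
This holds for each realization and all $\delta$, so we may take $\delta=(1+S)^{-1/(a+b)}$. We get, almost surely,
\[N\leq(1+CR^{da})\,(1+S)^{a/(a+b)}.\]
The number $\theta=qa/(a+b)$ is less than $1$, and H\"older's inequality gives
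\[\E[N^q]\leq\E\left[(1+CR^{da})^{q/(1-\theta)}\right]^{1-\theta}\,\E[1+S]^\theta<\infty.\qedhere\]
\end{proof}

\subsection{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm:gauss}}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Cover $K$ by finitely many cubes $Q$ with $3Q\subset\UU$. After a translation and a dilation, we may assume that $K=Q_0$ and $\Omega\subset\UU$. By Fernique's theorem \cite{Fer70}, the norm of a Gaussian vector in a separable Banach space, here $\CC^p(\Omega,\R^d)$, has finite moments of all orders. So $\|F\|_{(p)}$ has all its moments, and the mean and covariance of $(F(y),DF(y))$ are continuous on the compact set $\Omega$. By Theorem~\ref{thm:general}, it remains to check \eqref{eq:hyp} with $s=0$ in cases (i) and (ii), and with every $0<s<1$ in case (iii). All bounds below are uniform in $y\in\Omega$.

\smallskip
\emph{Cases (i) and (ii).} The density of $F(y)$ is bounded. By Gaussian regression, $DF(y)$ is the sum of a linear function of $F(y)$ with bounded coefficients and of a Gaussian matrix $W_y$, independent of $F(y)$, with bounded mean and covariance. On the event $|F(y)|<1$ we therefore have $w_0(|J_yF|)\leq C(1+\|W_y\|)^d$, and \eqref{eq:hyp} follows by independence.

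\smallskip
\emph{Case (iii).} As coordinates on $\Mat$ we use the entries $A_{ij}$, with $i\leq j$ in the symmetric case, and we write $|A|$ for the Euclidean norm in these coordinates. The density of $(F(y),DF(y))$ at $(v,A)$ is at most $Ce^{-c|A|^2}$ for some $c>0$. So it suffices to show that
\[I_d:=\int_{\Mat}|\det A|^{-s}e^{-c|A|^2}\dd A<\infty.\]
Let $A'$ be the upper left block of $A$ of size $d-1$, with $\det A'=1$ if $d=1$. Almost everywhere, $\det A=(A_{dd}-\tau)\det A'$, where $\tau$ depends only on the coordinates other than $A_{dd}$. Since $s<1$,
\[\sup_{\tau\in\R}\int_\R|t-\tau|^{-s}e^{-ct^2}\dd t<\infty.\]
Integrating first in $A_{dd}$, and then in the other coordinates of the last row and column, gives $I_d\leq CI_{d-1}$, where $I_0=1$. Hence $I_d$ is finite.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
In Theorem~\ref{thm2}, set $F=\nabla f$. In both theorems, $F$ is then of class $\CC^p$ and $F(x)$ is non-degenerate.

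In the real case with $p=1$, apply case (i) of Theorem~\ref{thm:gauss}. In the real case with $p\geq2$, apply case (iii) with $q=p$, taking for $\Mat$ all matrices in Theorem~\ref{thm1} and the symmetric ones in Theorem~\ref{thm2}. In the holomorphic case, $F$ is a $\CC^\infty$ field from an open subset of $\R^{2d}$ to $\R^{2d}$, and case (ii) gives all the moments.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
The reduction below is that of \cite[Sec.~3.4]{GS24}, with a random affine map in place of their auxiliary Bargmann--Fock fields.

\begin{proof}
Non-degeneracy is an open condition, and any two Riemannian metrics are comparable on a compact set. Using finitely many charts, we may assume that $M$ is an open subset of Euclidean space. Then (b), and (a) for $n=0$, follow from Theorems~\ref{thm2} and~\ref{thm1}.

Consider (a) in the real case with $n\geq1$. Let $\varphi(x)=Bx-\xi$, where the $n\times d$ matrix $B$ and the vector $\xi\in\R^n$ have independent standard Gaussian entries, independent of $F$. Set $G=(F,\varphi)$. The pair $(\varphi(x),D\varphi(x))$ is non-degenerate. So Theorem~\ref{thm:gauss} applies to $G$, by case (i) if $p=1$ and by case (iii) if $p\geq2$, and $\E[\#Z(G,K)^p]<\infty$.

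Fix $F$. Let $Y$ be the submanifold of its zeros at which $DF$ is onto, and let $\gamma$ be the density of $\xi$. The area formula for the map $x\mapsto Bx$ on $Y$ gives
\[\E_\varphi[\#Z(G,K)]\geq\int_{Y\cap K}\E_B\big[\,|\det(B|_{T_xY})|\,\gamma(Bx)\big]\dd\vol(x)\geq c\,\vol(Z(F,K)).\]
Here $c>0$ does not depend on $F$, because the integrand is a positive continuous function of the point $x\in K$ and of the $n$-plane $T_xY$, which range over compact sets. By Jensen's inequality,
\[\E\left[\vol(Z(F,K))^p\right]\leq c^{-p}\,\E\left[\#Z(G,K)^p\right]<\infty.\]
In the holomorphic case, the same argument applies with $2d$ and $2n$ in place of $d$ and $n$, using case (ii) for the smooth field $G$.
\end{proof}

\end{document}
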